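\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\bx{\mathbf{x}}
\newcommand\bk{\mathbf{k}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fe{\mathfrak{e}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cC{\mathcal{C}}
\newcommand\sT{\mathsf{T}}
\newcommand\WF{\mathrm{WF}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\ep{\epsilon}
\newcommand\pa{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\oin{\omega_{\mathrm{in}}}
\newcommand\Gadv{G_{\mathrm{adv}}}
\newcommand\Gret{G_{\mathrm{ret}}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
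\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\begin{document}

\title[The adiabatic limit on asymptotically Minkowski spaces]{The adiabatic limit for massless interacting fields on asymptotically Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized perturbation series of a massless scalar field on globally hyperbolic spacetimes asymptotic to Minkowski space. For $\varphi^4$ theory in four dimensions, and for all interactions of dimension at least $n$ in $n\geq 3$ dimensions, we prove that the infrared cutoff can be removed from the Green functions to all orders. The Wightman functions converge as well, and their limit is a distinguished interacting vacuum state. We assume no symmetry, no analyticity, and no smallness in bounded regions.
\end{abstract}

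\maketitle

\section{Introduction}

In this paper we construct the correlation functions of massless interacting quantum fields, to all orders of renormalized perturbation theory and without an infrared cutoff, on curved spacetimes $(\RR^n,g)$ with no symmetry. We call the metrics in question \emph{admissible} (Definition~\ref{def:adm}). They include every globally hyperbolic metric that differs from the Minkowski metric by a symbol of negative order, however large the difference is in a bounded region. They also include the small non-decaying perturbations studied by Gell-Redman, Haber and Vasy \cite{GHV}.

Those authors defined the Feynman propagator of such a perturbation as an inverse of the wave operator. They used it to solve $\Box_gu+\lambda u^3=f$ for small data, as a first step towards interacting quantum field theory on non-static backgrounds. Their Picard iteration sums the tree graphs of $\varphi^4$ theory. Here we control all graphs.

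Let $\cI$ be an interaction whose terms have dimension at least $n$, for instance $\lambda\varphi^4$ if $n=4$, $\lambda\varphi^6$ if $n=3$, or $\lambda\varphi^3$ if $n=6$. Derivative and curvature couplings are allowed. Renormalize with any time-ordered products $\sT$ satisfying the axioms of Hollands and Wald, and let $\chi$ be a compactly supported cutoff. In rough form, our results are the following.

\begin{thm*}[See Theorem~\ref{thm:green}]
For every admissible metric the $i\ep$ prescription defines a Feynman propagator $K$. With $\omega_K$ the associated Gaussian functional, the Green functions
\[
\frac{\omega_K\big(\sT(\Phi_1(x_1)\cdots\Phi_k(x_k)\,e^{i\int\chi\cI})\big)}{\omega_K\big(\sT(e^{i\int\chi\cI})\big)}
\]
of arbitrary local fields $\Phi_i$ converge as $\chi\to1$, in every order of perturbation theory. The limit does not depend on the cutoffs.
\end{thm*}

\begin{thm*}[See Theorem~\ref{thm:state}]
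Every admissible metric has a distinguished Hadamard state $\oin$, the incoming vacuum. The Wightman functions of the interacting fields in $\oin$ converge as $\chi\to1$, in every order. The limit is a positive state on the algebra of interacting fields.
\end{thm*}

The series are formal, and we make no claim about their convergence or about a scattering matrix. The bound on the dimension cannot be dropped even on Minkowski space: the limit fails to exist for massless $\varphi^3$ theory in four dimensions \cite{Duch}.

To place these statements, recall that perturbation theory has two kinds of divergences. The ultraviolet ones are local. They were removed on all globally hyperbolic spacetimes by Brunetti and Fredenhagen \cite{BF} and by Hollands and Wald \cite{HW1,HW2,HW3}, and the resulting algebra of interacting fields does not depend on $\chi$. Expectation values do depend on $\chi$, and the existence of their limit, the \emph{weak adiabatic limit}, is a global question. On Minkowski space it was proved by Epstein and Glaser \cite{EG} for massive fields, by Blanchard and Seneor \cite{BlS} for massless $\varphi^4$ theory and electrodynamics, and by Duch \cite{Duch} for a large class of massless models; see also Lowenstein \cite{Low}. These proofs work in momentum space. The other all-order results that we know of also rest on symmetry: thermal states on Minkowski space \cite{FL}, and massive fields on de Sitter space \cite{Hol,MM}.

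For free fields on asymptotically Minkowski spaces much more is known. The massless Feynman problem of \cite{GHV} was developed further by Vasy \cite{Vpos} and by Vasy and Wrochna \cite{VW}. The massive one is treated in \cite{GW,BDG,MV,Mol}. Derezi\'nski \cite{Der} describes the perturbation theory built on these in-out propagators, with decaying interactions and leaving its renormalization open.

Two difficulties arise when the cutoff is removed. First, $\varphi^4$ is marginal, so power counting leaves no room for losses, and renormalization produces logarithms that grow with the distance. Second, a time-dependent metric creates particles. Radiation emitted in a bounded region still has wavelength of order one at distance $r$. Seen at scale $r$, the propagator therefore need not be a local parametrix plus a uniformly smooth function.

Both are handled by one vector field $V$, equal to $-t\pa_t$ near infinity, along which the action increases coercively. Moving a short way along the complexified flow of $V$ makes the wave operator elliptic, and a Taylor polynomial of this deformation is enough for our purposes. We obtain two facts. The rescaled propagator between scales $r$ and $r'$ decays faster than any power of $\log(r/r')$, and this absorbs the logarithms. Moreover, uniformly in the scales, the singularities of propagators off the diagonal and those due to particle creation have strictly positive frequency along $V$. Renormalized subgraphs have frequency zero on the diagonal, so all these factors can be multiplied with uniform bounds. The state is obtained by running the same argument on a folded spacetime.

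Several ingredients have a history. The regularization is that of Zimmermann \cite{Zim}, and complex scaling in $t$ is applied to the exact Minkowski metric in \cite[Section~4]{GHV}. Related complex metrics appear in \cite{KS,BN}, and Wick rotation is used to construct states on analytic spacetimes in \cite{GWan}. Truncated complex scaling comes from Mourre theory \cite{JMP}, the weighted estimate is that of Combes and Thomas \cite{CT}, and the folded spacetime is the contour of Schwinger and Keldysh \cite{Sch,Kel}. Wave front sets were first used to multiply the lines of graphs on curved spacetimes by Brunetti, Fredenhagen and K\"ohler; see \cite{BF}.

The paper is organized as follows. In Section~\ref{sec:geometry} we construct $V$. The Wick rotation is carried out in Section~\ref{sec:Wick}. In Section~\ref{sec:micro} we derive the uniform microlocal bounds and compare $K$ with the propagator of \cite{GHV}. The interacting theory is treated in Section~\ref{sec:limit}.

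\section{Geometry and the action}\label{sec:geometry}

Throughout, $M=\RR^n$ with $n\geq3$ and coordinates $x=(t,\bx)$, and $g_0=dt^2-d\bx^2$. We write $S^k$ for the symbols satisfying $|\pa^\alpha a|\leq C_\alpha\la x\ra^{k-|\alpha|}$.

\begin{Def}\label{def:adm}
A smooth Lorentzian metric $g$ on $M$ is \emph{admissible} if it is globally hyperbolic, its coefficients lie in $S^0$, and
\[
\limsup_{|x|\to\infty}\big(|g-g_0|+|x|\,|\pa g|\big)<\ep_n .
\]
\end{Def}

The constant $\ep_n>0$ depends only on $n$. We choose it so small that, for $|x|$ larger than some $R_0\geq1$, the vector $\pa_t$ and the covectors $dt+\alpha\cdot d\bx$ with $|\alpha|\leq 3/4$ are uniformly timelike, and \eqref{eq:small} below holds. We fix an admissible $g$, time oriented so that $\pa_t$ is future directed near infinity. Let $\fg=|\det g|^{1/2}g^{-1}$ be the dual metric regarded as a tensor density. The action is the form
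\[
\int\fg(du,dv)\,dx=-\int(\Box_gu)\,v\,dg .
\]

\begin{lemma}\label{lem:time}
There is a smooth function $\tau$, equal to $t$ outside a compact set, such that $d\tau$ is future timelike everywhere.
\end{lemma}

\begin{proof}
By \cite{BS} there is a smooth $\tau_0$ with $d\tau_0$ future timelike. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,2R_0]$ and $\vartheta'=1$ on $[3R_0,\infty)$. Put
\[
F=\vartheta(\tfrac12\la\bx\ra+t)-\vartheta(\tfrac12\la\bx\ra-t).
\]
Then $F=0$ for $|x|\leq R_0$ and $|\pa_\bx F|\leq\frac12\pa_tF$ everywhere, so $dF$ is future timelike or zero. Also $\pa_tF\geq1$ outside a compact set. Let $\beta\in C_c^\infty$ equal $1$ near that set. For small $\delta>0$ the differential of $\tau_1=F+\delta\beta\tau_0$ is future timelike everywhere.

Now take $\gamma\in C_c^\infty(M;[0,1])$, equal to $1$ near $\supp\beta$, with $\sup|x||d\gamma|$ small; a slowly varying function of $\log|x|$ will do. Since $|F-t|\leq C|x|$, the function $\tau=\gamma\tau_1+(1-\gamma)t$ has the required properties.
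\end{proof}

As $d\tau$ is uniformly timelike, a causal curve from $x$ to $y$ satisfies
\begin{equation}\label{eq:length}
\text{Euclidean length}\leq C|\tau(x)-\tau(y)|\leq C'|x-y|.
\end{equation}
In particular the level sets of $\tau$ are Cauchy surfaces. Since $t+\frac12\la\bx\ra$ increases along future causal curves in $|x|>R_0$, for every compact set $\cC$ there is $\Lambda$ with
\begin{equation}\label{eq:cone}
J^-(\cC)\subset\{t\leq\Lambda-\tfrac12\la\bx\ra\}.
\end{equation}

The next statement is the source of all our estimates. Inequalities between tensors are meant in the sense of quadratic forms, and a constant stands for that multiple of the Euclidean form.

\begin{prop}\label{prop:V}
There is a smooth vector field $V$, equal to $-t\pa_t$ outside a compact set, such that $\cL_V\fg\geq c>0$ on $M$.
\end{prop}

\begin{proof}
Choose a future timelike vector field $Z$ equal to $\pa_t$ outside a compact set. For a function $f$,
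\begin{equation}\label{eq:lie}
\cL_{-fZ}\,\fg=E(df)-f\cL_Z\fg,\qquad E(\alpha)(\xi,\xi)=2\fg(\alpha,\xi)\,\xi(Z)-\alpha(Z)\,\fg(\xi,\xi).
\end{equation}
The form $E(\alpha)$ is the energy-momentum tensor evaluated on $\alpha$ and $Z$, so it is positive definite when $\alpha$ is future timelike. For $g_0$ and $Z=\pa_t$, $E(dt)$ is the Euclidean form. Thus $E(d\tau)\geq c$, and by the choice of $\ep_n$ there is $R_1$ such that
\begin{equation}\label{eq:small}
\tau=t,\qquad Z=\pa_t,\qquad \pm|x|\,\cL_Z\fg\leq\tfrac14E(dt)\qquad\text{for }|x|\geq R_1 .
\end{equation}
On the ball $|x|\leq R_1$ we have $\pm\cL_Z\fg\leq bE(d\tau)$ for some constant $b>0$.

Let $f_0(\tau)=\tau e^{k(\tau)}$, where $k\in C_c^\infty(\RR)$ satisfies $\tau k'(\tau)\geq0$ everywhere, and $k'(\tau)=b^2\tau$ on the range of $\tau$ over the ball. Then $f_0'\geq c$ and $|f_0|\leq|\tau|f_0'$ everywhere. Over the ball $|f_0|/f_0'=|\tau|/(1+b^2\tau^2)\leq1/(2b)$. Hence \eqref{eq:lie} is at least $\frac12f_0'E(d\tau)$ on all of $M$ for $f=f_0(\tau)$. It is at least $\frac34E(dt)$ on $|x|\geq R_1$ for $f=\tau$.

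Finally, let $\beta\in C_c^\infty(\RR^{n-1};[0,1])$ equal $1$ on the unit ball, let $\Lambda\geq R_1$, and set
\[
f=\tau+\beta(\bx/\Lambda)\,(f_0(\tau)-\tau).
\]
This equals $t$ outside a compact set. For this $f$, \eqref{eq:lie} is a convex combination of the two preceding forms plus $O(1/\Lambda)$. Take $\Lambda$ large and $V=-fZ$.
\end{proof}

Let $p(x,\xi)=g^{-1}(\xi,\xi)$, with Hamilton vector field $H_p$. On null covectors Proposition~\ref{prop:V} gives
\begin{equation}\label{eq:escape}
H_p\big(\xi(V)\big)=-(\cL_Vg^{-1})(\xi,\xi)\leq-c|\xi|^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:unbounded}
\xi(V)\to-\infty\quad\text{along every forward null bicharacteristic.}
\end{equation}
Indeed, $|t|\to\infty$ along such a curve, and eventually $t$ has the sign of $H_pt$, which is that of $\xi(\pa_t)$. From then on $q=-\xi(V)=t\,\xi(\pa_t)$ is positive, and $dq/d|t|\geq c|\xi|\geq cq/|t|$ by \eqref{eq:escape}.

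We also need a folded version of $M$. Let $T\leq-R_1$ be so negative that $\{\tau\leq T\}=\{t\leq T\}$. On this half space $V_T=-(t-T)\pa_t$ satisfies $\cL_{V_T}\fg\geq c$, by \eqref{eq:lie} and \eqref{eq:small}, and so \eqref{eq:escape} holds for it too. Let $M_T$ consist of two copies $M_\pm$ of $\{t\leq T\}$, the \emph{sheets}, glued along the \emph{fold} $t=T$. Reflecting one sheet identifies $M_T$ with $\RR^n$, but we use the coordinates of $M$ on both.

From now on $(X,\fq,W)$ denotes either $(M,\fg,V)$, or $M_T$ with $\fq=\pm\fg$ and $W=\pm V_T$ on $M_\pm$. In both cases
\begin{equation}\label{eq:coercive}
\cL_W\fq\geq c>0 .
\end{equation}
We write $\phi_s$ for the flow of $W$, which fixes the fold pointwise, and $X^\circ$ for $X$ with the fold, if there is one, removed.

\section{Wick rotation (almost analytic scaling)}\label{sec:Wick}

Let $\cH$ be the completion of $C_c^\infty(\RR^n)$ in the norm $\|du\|_{L^2}$, regarded as a space of functions on $X$. All pairings are bilinear. Hardy's inequality gives
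\[
\|\la x\ra^{-1}u\|_{L^2}\leq C\|u\|_\cH,\qquad \|h\|_{\cH'}\leq C\|\la x\ra h\|_{L^2}.
\]
A bounded complex symmetric matrix function $\fa$ defines $[\fa]:\cH\to\cH'$ by $\la[\fa]u,v\ra=\int\fa(du,dv)\,dx$. If $\re\fa\geq\delta>0$, then $\|[\fa]^{-1}\|\leq1/\delta$ by the Lax--Milgram theorem. With $\fe$ the Euclidean form and $0<\ep\leq1$, the $i\ep$ prescription is
\[
K^\ep=[\ep\fe-i\fq]^{-1}.
\]
We identify operators with their kernels, which we pair with test densities $h\,dx$.

\begin{thm}\label{thm:Wick}
As $\ep\to0$, $K^\ep$ converges to a symmetric distribution $K$ on $X^\circ\times X^\circ$. Put $K_s(x,y)=K(\phi_sx,\phi_sy)$. Let $h_1,h_2\in C_c^\infty(X^\circ)$, and let $d$ be the distance between the images of their supports under $\log\la x\ra$. For $\psi\in C_c^\infty((-1,1))$, $\sigma\leq0$ and every $N$,
\begin{equation}\label{eq:main}
\Big|\int\psi(s)e^{-i\sigma s}K_s(h_1,h_2)\,ds\Big|\leq\frac{C_{N,\psi}}{(1+|\sigma|+d)^{N}}\,\|\la x\ra h_1\|_{L^2}\|\la x\ra h_2\|_{L^2},
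\end{equation}
where $C_{N,\psi}$ is controlled by the $C^{N+2}$ norm of $\psi$.
\end{thm}

\begin{proof}
Let $\fa_s=\phi_s^*(\ep\fe-i\fq)$. By a change of variables, $[\fa_s]^{-1}$ has kernel $K^\ep(\phi_sx,\phi_sy)$. The coefficients of $W$ are in $S^1$, so $\fa_s$ is a smooth function of $s$ with values in $L^\infty$. For $|s|\leq1$ we have $\phi_s^*\fe\geq c$, and $\pa_s\phi_s^*\fq\geq c$ by \eqref{eq:coercive}. Fix $k=N+1\geq2$, and put
\[
\fa_{s,\theta}=\sum_{j=0}^k\frac{(i\theta)^j}{j!}\pa_s^j\fa_s,\qquad
\psi_{s,\theta}=\sum_{j=0}^k\frac{(i\theta)^j}{j!}\psi^{(j)}(s),\qquad \bar D=\pa_s+i\pa_\theta .
\]
Then $\bar D\fa_{s,\theta}$ and $\bar D\psi_{s,\theta}$ are $O(\theta^k)$. For $\theta$ in a small interval $[0,\theta_0]$ independent of $\ep$,
\[
\re\fa_{s,\theta}=\ep\big(\phi_s^*\fe+O(\theta^2)\big)+\theta\,\pa_s\phi_s^*\fq+O(\theta^3)\geq c(\ep+\theta).
\]
So $K^\ep_{s,\theta}=[\fa_{s,\theta}]^{-1}$ exists, also for $\ep=0$ if $\theta>0$.

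Choose a bounded Lipschitz function $w$ of $\log\la x\ra$, with $|dw|\leq\la x\ra^{-1}$, equal to $0$ on $\supp h_2$ and to $d$ on $\supp h_1$. By Hardy's inequality, conjugation by $e^{\delta w}$ changes $[\fa]$ by $O(\delta\|\fa\|_{L^\infty})$ for $0\leq\delta\leq1$. With $\delta=c_1\theta$ and $c_1$ small, coercivity survives. Since $\bar DK^\ep_{s,\theta}=-K^\ep_{s,\theta}[\bar D\fa_{s,\theta}]K^\ep_{s,\theta}$, we get, uniformly in $\ep$,
\[
\|e^{\delta w}K^\ep_{s,\theta}e^{-\delta w}\|\leq C\theta^{-1},\qquad
\|e^{\delta w}(\bar DK^\ep_{s,\theta})e^{-\delta w}\|\leq C\theta^{k-2}.
\]
Normalize $\|\la x\ra h_i\|_{L^2}=1$, and let $F(s,\theta)=\psi_{s,\theta}\,e^{-i\sigma(s+i\theta)}K^\ep_{s,\theta}(h_1,h_2)$. Because $\sigma\leq0$,
\[
|F|\leq C\theta^{-1}e^{-\theta(|\sigma|+c_1d)},\qquad|\bar DF|\leq C\theta^{k-2}e^{-\theta(|\sigma|+c_1d)}.
\]
Stokes' formula reads
\[
\int F(s,0)\,ds=\int F(s,\theta_0)\,ds+i\int_0^{\theta_0}\!\!\int\bar DF\,ds\,d\theta .
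\]
This proves \eqref{eq:main} for $K^\ep$, uniformly in $\ep$.

The right side of Stokes' formula converges as $\ep\to0$, by dominated convergence. By the kernel theorem, $K^\ep(\phi_sx,\phi_sy)$ therefore converges as a distribution in $(s,x,y)$. It is the pullback of $1\otimes K^\ep$ by a fixed diffeomorphism, so $K^\ep$ converges too. The limit satisfies \eqref{eq:main}, and it is symmetric because $K^\ep$ is.
\end{proof}

Note that $K$ does not depend on the choice of $V$. For $X=M$ it satisfies $\Box_gK=-i\delta$, where $\delta$ is the kernel of the identity with respect to $dg$. For $X=M_T$ it has four blocks $K_{\pm\pm}$, which are distributions on $\{t<T\}^2$. Let $\Gadv$ and $\Gret$ be the advanced and retarded inverses of $\Box_g$.

\begin{prop}\label{prop:blocks}
The block $\omega_2=K_{-+}$ is the two-point function of a state. That is, it solves the wave equation in both variables, $\omega_2(\bar h,h)\geq0$, and $\omega_2(x,y)-\omega_2(y,x)=i(\Gadv-\Gret)(x,y)$. Moreover,
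\[
K_{++}=\omega_2-i\Gadv,\qquad K_{--}=\overline{K_{++}},\qquad K_{+-}=\overline{\omega_2}.
\]
\end{prop}

\begin{proof}
The equation in each variable follows by letting $\ep\to0$, as the two variables lie on different sheets. Let $Q$ be the bilinear form of $[\ep\fe-i\fq]$, and let $\Theta$ exchange the sheets and conjugate. Then $Q(\Theta u,\Theta v)=\overline{Q(u,v)}$, which gives the last two identities.

Let $h$ be supported in the interior of $M_+$, and let $u=K^\ep h$, with restrictions $u_\pm$ to the sheets. Then $\ep\|u\|_\cH^2=\re\la\bar h,u\ra=O(1)$ by Theorem~\ref{thm:Wick}. Let $h'$ be a test density in $\{t<T\}$. The restriction of $v=\Gret h'$ to $\{t\leq T\}$ has compact support. Place it on both sheets and use it as a test function. Since $u_+-u_-$ vanishes on the fold,
\[
\la h,v\ra=O(\ep^{1/2})-i\int_{t<T}\fg\big(d(u_+-u_-),dv\big)\,dx=O(\ep^{1/2})+i\la h',u_+-u_-\ra .
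\]
Hence $K_{++}-K_{-+}=-i\Gadv$. The symmetry of $K_{++}$ now gives the antisymmetric part of $\omega_2$.

For positivity we use the usual reflection argument. Let $\cH_\pm\subset\cH$ consist of the functions vanishing on $M_\mp$. By coercivity $\cH=\cH_+\oplus\cH_-\oplus\cH_0$, orthogonally for $Q$, and $\Theta$ exchanges $\cH_\pm$ and preserves $\cH_0$. Our $u$ has no component in $\cH_-$. Let $u_0$ be its component in $\cH_0$. The function $\Theta u_0-\bar u_0$ vanishes on the fold, so it lies in $\cH_+\oplus\cH_-$. Therefore
\[
K^\ep_{-+}(\bar h,h)=Q(\Theta u,u)=Q(\Theta u_0,u_0)=Q(\bar u_0,u_0).
\]
The second expression is real and the last has nonnegative real part.
\end{proof}

\begin{rem}\label{rem:flat}
If $g=g_0$ for $t\leq T$, the Fourier transform in $\bx$ computes $K^\ep_{-+}$ explicitly. Its limit is $e^{-i|\xi|(t-t')}/(2|\xi|)$, the two-point function of the Minkowski vacuum.
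\end{rem}

\section{Microlocal properties of the propagators}\label{sec:micro}

\subsection{Wave front sets of sequences}
Let $(u_j)$ be a sequence of distributions which is bounded in $\mathcal D'$; only large $j$ will ever matter. We say that $(x,\xi)\notin\WF(u_j)$ if there are a cutoff $\psi$ with $\psi(x)\neq0$ and an index $j_0$ such that $\sup_{j\geq j_0}|\widehat{\psi u_j}|$ decays rapidly in a conic neighborhood of $\xi$. The following are standard facts, with the uniformity that their usual proofs provide.

\begin{enumerate}
\item[(W1)] The rules of \cite[Section~8.2]{Hor} for tensor products, products, pullbacks and integration hold for bounded sequences, and produce bounded sequences. For instance, $(u_jv_j)$ is defined and bounded near $x$ if there is no $\xi$ with $(x,\xi)\in\WF(u_j)$ and $(x,-\xi)\in\WF(v_j)$. One may also pull back by diffeomorphisms converging in $C^\infty$ to a diffeomorphism.
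\item[(W2)] Let $P_j\to P$ in $C^\infty$ be differential operators with real principal symbols, and let $P_ju_j=0$. Then $\WF(u_j)$ lies in the characteristic set of $P$ and is invariant under its Hamilton flow. Indeed, the elliptic and real principal type estimates are locally uniform in the operator; see \cite[Section~2]{V13}.
\item[(W3)] Let $u(\nu,x)$ be a distribution whose wave front set contains no multiple of $d\nu$, and let $\nu_j\to0$. Then $u(\nu_j,\cdot)$ is bounded, and its wave front set is contained in the projection of $\WF(u)|_{\nu=0}$ to the $x$ variables.
\end{enumerate}

A \emph{scale} is a sequence $r=(r_j)$ of one of two kinds. Either $r_j\equiv1$, and we put $\Omega=M$. Or $r_j\to\infty$, we put $\Omega=M\setminus0$, and we require that the metrics $g_j$ with coefficients $g_{\mu\nu}(r_jx)$ converge in $C^\infty(\Omega)$, faster than any power of $1/j$. By the Arzel\`a--Ascoli theorem, every sequence tending to infinity has a subsequence which is a scale. In both cases the limit metric is denoted by $g_\infty$. For $X=M_T$ we replace $\Omega$ by two copies of $\{t<T\}$ in the first case, and of $\{t<0\}$ in the second.

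The rescaled fields $r_j^{-1}W(r_jx)$ converge on $\Omega$. We denote the limit by $W$ again, and \eqref{eq:coercive} passes to the limit. On the cotangent bundle of a product of such sets $\Omega$ we define the \emph{total frequency}
\[
\sigma=\sum_v\xi_v(W).
\]

\begin{lemma}\label{lem:strict}
Let $r,r'$ be scales. Let $(u_j)$ be bounded on an open subset of $\Omega\times\Omega'$, and solve the rescaled wave equation in each variable. If $\WF(u_j)\subset\{\sigma\geq0\}$, then $\WF(u_j)\subset\{\sigma>0\}$.
\end{lemma}

\begin{proof}
Let $(x,\xi;y,\eta)\in\WF(u_j)$, with $\xi\neq0$, say. By (W2), $\xi$ is null for $g_\infty$, and the bicharacteristic in the first variable through this point stays in $\WF(u_j)$. Along it the derivative of $\sigma$ is nonzero, by \eqref{eq:coercive}, as in \eqref{eq:escape}. If $\sigma$ vanished at the point, it would be negative nearby.
\end{proof}

\begin{prop}\label{prop:uniform}
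Let $r,r'$ be scales, and put
\[
d_j=|\log(r_j/r_j')|,\qquad K_j(x,y)=(r_jr_j')^{(n-2)/2}K(r_jx,r_j'y).
\]
For every $N$ the sequence $\la d_j\ra^NK_j$ is bounded on $\Omega\times\Omega'$, with wave front set in $\{\sigma\geq0\}$. The wave front set lies in $\{\sigma>0\}$ everywhere if $d_j\to\infty$, and away from the diagonal of $\Omega$ if $r=r'$.
\end{prop}

\begin{proof}
Let $h_1,h_2$ be supported in fixed compact subsets of $\Omega,\Omega'$. Apply \eqref{eq:main} to $r_j^{-(n+2)/2}h_1(x/r_j)$ and $(r'_j)^{-(n+2)/2}h_2(y/r'_j)$. Their weighted norms are at most $C\|h_i\|_{L^2}$, and $d\geq d_j-C$.

Let $\tilde K_j(s,x,y)$ be $K_j$ composed with the rescaled flows. Taking $\sigma=0$ in \eqref{eq:main} shows that $\la d_j\ra^N\tilde K_j$ is bounded. Taking for the $h_i$ cutoffs times exponentials shows that, on its wave front set, the variable dual to $s$ is nonnegative. Now $\tilde K_j$ is the pullback of $1\otimes K_j$ by a convergent sequence of diffeomorphisms. At $s=0$ their limit takes the covector $(0,\xi,\eta)$ to $(\xi(W)+\eta(W),\xi,\eta)$. This gives the first assertion. The second follows from Lemma~\ref{lem:strict}.
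\end{proof}

\subsection{The Feynman propagator and the incoming vacuum}
Write $(x,\xi)\sim(y,\eta)$ for points on the same null bicharacteristic. Following Radzikowski \cite{Rad}, a two-point function $\omega_2'$ is \emph{Hadamard} if its wave front set consists of the points $(x,\xi;y,-\eta)$ with $(x,\xi)\sim(y,\eta)$ and $\xi(Z)<0$. Its time-ordered version $\omega'_F=\omega'_2-i\Gadv$ is then a distinguished parametrix in the sense of \cite{DH}, up to the factor $-i$. The wave front set of $\omega_F'$ is the conormal bundle of the diagonal, together with
\begin{equation}\label{eq:WFF}
\{(x,\xi;y,-\eta):\ (x,\xi)\text{ lies on the backward $H_p$ flow from }(y,\eta)\}.
\end{equation}
By \eqref{eq:escape}, $\WF(\omega'_F)\subset\{\sigma\geq0\}$, both for $V$ on $M$ and for $V_T$ on $\{t<T\}$. Hadamard states exist on every globally hyperbolic spacetime.

\begin{thm}\label{thm:free}
For $X=M$, the propagator $K$ differs from the time-ordered function of any Hadamard state by a smooth symmetric bisolution. For $X=M_T$, the solution of the wave equation in each variable which extends $\omega_2$ to $M\times M$ is a Hadamard two-point function, and it is independent of $T$.
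\end{thm}

We call the quasi-free state $\oin$ with two-point function $\omega_2$ the \emph{incoming vacuum}; compare Remark~\ref{rem:flat}.

\begin{proof}
Let $\omega_2'$ be Hadamard. For $X=M$, the difference $K-\omega_F'$ is a symmetric bisolution. Its wave front set lies in $\{\sigma\geq0\}$, by Proposition~\ref{prop:uniform} with $r=r'\equiv1$. If it were nonempty, it would contain a whole null bicharacteristic in one of the variables, contradicting \eqref{eq:unbounded}.

For $X=M_T$, the difference $K_{++}-\omega_F'=\omega_2-\omega_2'$ is a real bisolution on $\{t<T\}^2$. Its wave front set is invariant under $\xi\mapsto-\xi$ and lies in $\{\sigma>0\}$ by Lemma~\ref{lem:strict}, so it is empty. The extension to $M\times M$ preserves this smoothness, the commutator and positivity.

Now let $\omega_2,\omega_2'$ come from two values of $T$, and let $h,h'$ be test densities supported below both folds. On $M$ put $u_+=\omega_Fh$, $u_-=\omega_2h$, $u'_+=\omega'_Fh'$, $u'_-=\omega'_2h'$, and $J_\pm=u_\pm du_\pm'-u_\pm'du_\pm$. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and let $r_j\to\infty$ be a scale. For large $j$, Green's formula gives
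\[
i(\omega_F-\omega_F')(h',h)=\int\fg\big(d(\chi(x/r_j)),J_+-J_-\big)\,dx .
\]
The form $J_+-J_-$ is supported in $J^-(\supp h\cup\supp h')$. After rescaling by $r_j$ we may therefore, by \eqref{eq:cone}, insert a fixed cutoff with compact support in $\{t<0\}$. There, by Proposition~\ref{prop:uniform}, the sequences $(\log r_j)\,r_j^{(n-2)/2}u_\pm(r_jx)$ are bounded, with wave front sets in $\{\mp t\,\xi(\pa_t)>0\}$. The same is true for $u_\pm'$. By (W1), the integral is $O((\log r_j)^{-2})$. Hence $\omega_F=\omega_F'$ below the folds, and so everywhere.
\end{proof}

\subsection{Lorentzian scattering metrics}
This subsection is needed only to identify $K$ and to improve the rate of convergence. We use the terminology of \cite{GHV}. With $\rho$ a boundary defining function of the radial compactification, let $L=\rho^{-(n+2)/2}\Box_g\rho^{(n-2)/2}$. Its Feynman realization $L_{-+}$ acts on b-Sobolev spaces $H_{\mathrm b}^{m,l}$ whose variable order is high at the sinks of $H_p$ and low at the sources. The other Feynman realization, $L_{+-}$, is the complex conjugate.

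\begin{prop}\label{prop:GHV}
Suppose that the admissible metric $g$ is a non-trapping Lorentzian scattering metric, and that $L_{-+}$ is invertible for the weights $|l|<\kappa$. Then $iK$ is the inverse of $\Box_g$ determined by $L_{-+}^{-1}$. Moreover, for $X=M$, Proposition~\ref{prop:uniform} holds with $e^{\kappa'd_j}$ in place of $\la d_j\ra^N$, for every $\kappa'<\kappa$.
\end{prop}

By \cite[Theorem~3.6]{GHV}, for any $\kappa<\frac{n-2}2$ the invertibility holds when $g$ is close enough to $g_0$.

\begin{proof}
Let $f\in C_c^\infty$. By the radial point estimates \cite[Proposition~2.1]{GHV} and propagation of singularities, $L_{-+}^{-1}f$ is the unique solution of $Lu=f$ in $H_{\mathrm b}^{-\infty,l}$ which lies microlocally in $H_{\mathrm b}^{\infty,l}$ at the sinks. This property persists when $l$ is lowered, so $L_{-+}^{-1}f$ does not depend on $l$.

At a sink the Hamilton field is a positive multiple of the generator of fiber dilations, so $\xi(V)<0$ there by \eqref{eq:escape}. Let $h$ be a test density. Apply Proposition~\ref{prop:uniform} along all scales $r$, with $r'\equiv1$. It shows that the rescaled dyadic pieces of $\rho^{-(n-2)/2}Kh$ are bounded in a fixed Sobolev space, and are microlocally bounded in every Sobolev space on $\{\xi(V)<0\}$. This is the characterizing property for any $l<0$, so the first claim follows.

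Let $\kappa'<\kappa''<\kappa$. The boundedness of $L_{-+}^{-1}$ for $l=\pm\kappa''$ shows that $e^{\kappa''d_j}K_j$ is bounded. Localized Fourier transforms of $K_j$ are thus $O(e^{-\kappa''d_j}\la(\xi,\eta)\ra^{N_0})$ for some $N_0$. They also decay rapidly, uniformly in $j$, away from $\WF(K_j)$. A weighted geometric mean of these bounds gives $\WF(e^{\kappa'd_j}K_j)\subset\WF(K_j)$.
\end{proof}

\section{Renormalized products and the adiabatic limit}\label{sec:limit}

A \emph{monomial} $\Phi$ is a tensor product, possibly contracted, of the metric, its inverse, covariant derivatives of the curvature, and symmetrized covariant derivatives of $\varphi$. Its dimension is the sum of $\frac{n-2}2$ for each $\varphi$, $2$ for each curvature tensor, and $1$ for each derivative. A \emph{local functional} is a finite sum of monomials integrated against test tensors.

The algebra $\cW$ of Wick polynomials \cite{HW1} consists of finite sums of elements
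\begin{equation}\label{eq:A}
A=\int a(y_1,\dots,y_q):\!\varphi(y_1)\cdots\varphi(y_q)\!:_\omega ,
\end{equation}
modulo the wave equation, multiplied by Wick's theorem. Here $\omega$ is a quasi-free Hadamard state. The distribution $a$ has compact support, and its wave front set contains no point whose covectors lie all in the closed forward cone or all in the closed backward cone. By the time slice property \cite{CF}, the kernels $a$ can be chosen with support in $\mathcal N^q$, for any given neighborhood $\mathcal N$ of a Cauchy surface.

The state $\oin$ is positive on $\cW$. By Theorem~\ref{thm:free} one can also normal order with respect to $K+i\Gadv$, where $K$ is the propagator on $M$. This defines a normalized Gaussian functional $\omega_K$ on $\cW$, in general not positive, whose time-ordered two-point function is $K$.

For a finite set $Y$ of vertices carrying monomials we write $\Phi_Y=\prod_{v\in Y}\Phi_v(x_v)$. We fix time-ordered products $\sT(\Phi_Y)$ satisfying the axioms T1--T9 of Hollands and Wald. These are $\cW$-valued distributions, defined on all globally hyperbolic spacetimes. Their existence is proved in \cite{HW2}; see \cite{HW3} for derivatives and general $n$. Put $\cS(F)=\sT(e^{iF})$. We use the following properties.

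\begin{enumerate}
\item[(a)] \emph{Covariance.} $\sT$ commutes with isometric embeddings which preserve the orientations and have causally convex image.
\item[(b)] \emph{Scaling.} Let $\omega$ be a quasi-free Hadamard state for a metric $g$, and let $\omega_r$ be the one for $r^2g$ with two-point function $r^{2-n}\omega_2$. Then $r^{\sum\dim\Phi_v}\omega_r(\sT(\Phi_Y))$ is a polynomial in $\log r$, whose degree is bounded in terms of the monomials alone. Tensor indices refer here to a frame scaled by $r^{-1}$.
\item[(c)] \emph{Smoothness.} Let $g^{(\nu)}$, $\nu\in\RR$, be a smooth family of globally hyperbolic metrics with quasi-free Hadamard states $\omega^{(\nu)}$. Suppose that the wave front set of $\omega_2^{(\nu)}(x,y)$, as a distribution in $(\nu,x,y)$, projects into the Hadamard cone of $g^{(\nu)}$; in particular it contains no multiple of $d\nu$. Then the joint wave front set of $\omega^{(\nu)}(\sT(\Phi_Y))$ projects, in the same sense, into a cone $\cC_T^{(\nu)}$ of nonzero covectors. Over the total diagonal this cone lies in $\{\sum\xi_v=0\}$. For two distinct points it consists of sums of covectors from \eqref{eq:WFF}.
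\item[(d)] \emph{Causality and unitarity.} $\sT$ is symmetric, and $\sT(\Phi_Y\Phi_{Y'})=\sT(\Phi_Y)\sT(\Phi_{Y'})$ where no point of $Y$ is in the causal past of a point of $Y'$. Consequently
\begin{equation}\label{eq:causal}
\cS(F_1+F_2+F_3)=\cS(F_1+F_2)\,\cS(F_2)^{-1}\cS(F_2+F_3)
\end{equation}
if $\supp F_1\cap J^-(\supp F_3)=\emptyset$. For real $F$ the series $\cS(F)$ is unitary.
\item[(e)] \emph{Wick expansion.} For every quasi-free Hadamard state $\omega$ we have $\omega(\sT(\varphi\varphi))=\omega_F$ and
\[
\sT(\Phi_Y)=\sum\omega(\sT(\Phi'_Y)):\!\Phi''_Y\!:_\omega .
\]
The sum is over the ways of selecting some of the factors $\nabla^k\varphi$ in each $\Phi_v$. These form $\Phi_v''$, and $\Phi_v'$ is what remains.
\end{enumerate}

An \emph{interaction} is a formal series $\cI=\sum_{k\geq1}\lambda^k\cI_k$, where each $\cI_k$ is a real linear combination of scalar monomials of dimension at least $n$. We abbreviate $\cS(\int\chi\cI\,dg+F)$ to $\cS(\chi+F)$. An \emph{adiabatic cutoff} is a family of real functions $\chi_R\in C_c^\infty(M)$, $R\geq2$, which is bounded in $S^0$ and satisfies $\chi_R=1$ for $|x|\leq R$. An example is $\chi(x/R)$, with $\chi\in C_c^\infty$ equal to $1$ on the unit ball. Limits of formal series are taken coefficient by coefficient.

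\begin{thm}\label{thm:green}
Let $g$ be admissible, $\cI$ an interaction, and $F_1,\dots,F_k$ local functionals. Then
\begin{equation}\label{eq:GML}
\mathcal G(F_1,\dots,F_k)=\lim_{R\to\infty}\frac{\omega_K\big(\sT(F_1\cdots F_k\,e^{i\int\chi_R\cI\,dg})\big)}{\omega_K(\cS(\chi_R))}
\end{equation}
exists and is independent of the adiabatic cutoff. Each coefficient is a distribution in the test tensors, and is approached with error $O((\log R)^{-N})$ for every $N$. Under the hypotheses of Proposition~\ref{prop:GHV}, the error is $O(R^{-\kappa'})$ for every $\kappa'<\kappa$.
\end{thm}

The interacting fields and their time-ordered products are given by Bogoliubov's formula
\begin{equation}\label{eq:bog}
\cS(\chi)^{-1}\,\sT(F_1\cdots F_k\,e^{i\int\chi\cI\,dg}).
\end{equation}
Let $B$ be a noncommutative polynomial, over $\mathbb C[[\lambda]]$, in finitely many such expressions and their adjoints. Let $B_\chi\in\cW[[\lambda]]$ be its value for the cutoff $\chi$. The \emph{algebra of interacting fields} consists of these $B$, modulo those with $B_\chi=0$ whenever $\chi=1$ on a large enough compact set.

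\begin{thm}\label{thm:state}
Let $g$ be admissible and $\cI$ an interaction. For every $B$ the limit
\[
\omega_\cI(B)=\lim_{R\to\infty}\oin(B_{\chi_R})
\]
exists, with error $O((\log R)^{-N})$ for every $N$, and is independent of the adiabatic cutoff. It is a state on the algebra of interacting fields. That is, $\omega_\cI$ is normalized and Hermitian, and $\omega_\cI(B^*B)$ is either zero or has a leading term $c\lambda^{2p}$ with $c>0$.
\end{thm}

\begin{rem}
The positivity is that of D\"utsch and Fredenhagen \cite{DF}. It does not follow from convergence alone: $\delta-\lambda^2$ is positive for every $\delta>0$, but its limit as $\delta\to0$ is not. Our proof uses the rate of convergence.
\end{rem}

\begin{rem}
If $g=g_0$ for $t\leq T$, then on observables localized in $\{t<T\}$ the state $\omega_\cI$ is the interacting vacuum of Minkowski space. This follows from Remark~\ref{rem:flat}, (a) and \eqref{eq:causal}.
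\end{rem}

Both theorems are proved in Section~\ref{sec:proofs}, after the two main estimates.

\subsection{Uniform ultraviolet bounds}
Here $K$ is either the propagator on $M$ or the block $K_{++}$. The \emph{causal hull} of a set $O$ is $J^+(O)\cap J^-(O)$.

\begin{lemma}\label{lem:local}
Let $r$ be a scale and $x_*\in\Omega$. There are an arbitrarily small ball $O$ around $x_*$ and, for large $j$, quasi-free Hadamard states $\omega_j$ on the causal hull of $r_jO$, with the following properties.
\begin{enumerate}
\item[(i)] Let $\Upsilon_j=r_j^{\sum\dim\Phi_v}\,\omega_j\big(\sT(\prod_v\Phi_v(r_jx_v))\big)$. There is $N_0$, depending only on the monomials, such that $\la\log r_j\ra^{-N_0}\Upsilon_j$ is bounded for $x_v\in O$. Its wave front set over $(x_*,\dots,x_*)$ lies in $\{\sigma=0\}$.
\item[(ii)] The sequence $w_j(x,y)=r_j^{n-2}(K-\omega_{j,F})(r_jx,r_jy)$ is bounded on $O\times O$, with wave front set in $\{\sigma>0\}$.
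\end{enumerate}
\end{lemma}

Each $w_j$ is smooth, by Theorem~\ref{thm:free}. The sequence need not be bounded in $C^\infty$, and this is where particle creation enters.

\begin{proof}
We join the metrics $g_j$ by a smooth curve, as in the special curve lemma \cite{KM}. Let $b_j(\nu)\in[0,1]$ be bump functions with disjoint supports, equal to $1$ near $\nu=1/j$, whose derivatives grow polynomially in $j$. Let $\beta$ be a cutoff supported in a small ball around $x_*$ and equal to $1$ near $x_*$. Put
\[
g^{(\nu)}=\beta\Big(g_\infty+\sum_{j\geq j_0}b_j(\nu)(g_j-g_\infty)\Big)+(1-\beta)\,g_\infty(x_*).
\]
The family is smooth, because $g_j\to g_\infty$ rapidly. If the ball is small and $j_0$ is large, these metrics on $\RR^n$ are uniformly close to the constant metric $g_\infty(x_*)$. They are then globally hyperbolic and satisfy a bound like \eqref{eq:length}.

Let $\omega^{(\nu)}$ be the state which agrees with the vacuum of the constant metric at times before $\supp\beta$. Its two-point function is obtained by applying $\Gadv-\Gret$ of $g^{(\nu)}$, in both variables, to a fixed distribution supported in an early time slab, with wave front set in the Hadamard cone. Up to jointly smooth kernels, $\Gadv-\Gret$ is locally a sum of oscillatory integrals whose phases and amplitudes depend smoothly on $\nu$ (the Lax parametrix). Its joint wave front set therefore projects into the bicharacteristic relation. By the composition rule, the hypothesis of (c) holds. It also holds for the constant rescalings of this family.

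Choose $O$ so small that causal curves with endpoints in $O$ stay in the interior of $\{\beta=1\}$, both for $g^{(\nu)}$ and for $g_j$. This is possible uniformly in $j$, by \eqref{eq:length}. Then $x\mapsto r_jx$ is an isometry from the causal hull of $O$ for $r_j^2g^{(1/j)}$ onto the causal hull of $r_jO$ for $g$. Let $\omega_j$ be the image of the rescaled state $\omega^{(1/j)}_{r_j}$.

By (a) and (b), $\Upsilon_j=P_j(\log r_j)$. Here $P_j(\ell)$ is a polynomial of degree at most $N_0$, equal to $e^{\ell\sum\dim\Phi_v}$ times the expectation of $\sT(\Phi_Y)$ for the metric $e^{2\ell}g^{(1/j)}$. By (c) and (W3), for each $\ell=0,\dots,N_0$ the sequence $P_j(\ell)$ is bounded, with wave front set in $\cC_T^{(0)}$. Lagrange interpolation gives (i), since $\sum\xi_v=0$ implies $\sigma=0$ at $(x_*,\dots,x_*)$.

For (ii), we have $w_j=K_j-\omega_F^{(1/j)}$. The second term is bounded with wave front set in $\cC_T^{(0)}$. Null geodesics between points of $O$ stay where $g^{(0)}=g_\infty$, so $\sigma\geq0$ on this cone by \eqref{eq:escape}. The same holds for $K_j$ by Proposition~\ref{prop:uniform}. Since $w_j$ is a bisolution, Lemma~\ref{lem:strict} applies.
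\end{proof}

\subsection{Infrared bounds for amplitudes}
Let $Y$ be a finite set of vertices, each carrying a scalar monomial of dimension at least $n$. We treat two kinds of amplitudes together.

\begin{enumerate}
\item[(G)] $X=M$, and $\mu(Y)=\omega_K(\sT(F_1\cdots F_k\,\Phi_Y))$.
\item[(S)] $X=M_T$, $Y=Y_-\sqcup Y_+$, and $\mu(Y)=\oin(\sT(\Phi_{Y_-})^*\,A\,\sT(\Phi_{Y_+}))$. Here $A$ is as in \eqref{eq:A}, with $\omega=\oin$ and $\supp a\subset\{T-1<t<T\}^q$. The vertices in $Y_\pm$ are placed on $M_\pm$, and are restricted to a set
\[
\Gamma=\{t\leq T-2,\ |\bx|\leq C|t|\}.
\]
\end{enumerate}

Let $\mu_0(Y)$ be the same expression with the $F_i$, or $A$, omitted, so that $\mu_0(\emptyset)=1$. Define the connected amplitudes recursively by
\begin{equation}\label{eq:connected}
\mu(Y)=\sum_{Y'\subset Y}\mu^c(Y')\otimes\mu_0(Y\setminus Y').
\end{equation}
Take a dyadic partition of unity $1=\sum_{k\geq0}\beta_k$, with $\beta_0\in C_c^\infty(M)$ and $\beta_k(x)=\beta(2^{-k}x)$ for $k\geq1$, where $\beta\in C_c^\infty(M\setminus0)$. For $\bk=(k_v)_{v\in Y}$ put
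\[
I_\bk(\mu,\chi)=\int\mu(Y)\prod_{v\in Y}(\beta_{k_v}\chi)(x_v)\,dg(x_v).
\]

\begin{prop}\label{prop:IR}
Let $\chi$ range over a bounded subset of $S^0$, with support in $\Gamma$ in case \textup{(S)}. There is $N_1$ such that, for every $N$,
\[
|I_\bk(\mu,\chi)|\leq C\la\bk\ra^{N_1},\qquad|I_\bk(\mu^c,\chi)|\leq C_N\la\bk\ra^{-N}.
\]
In case \textup{(G)}, under the hypotheses of Proposition~\ref{prop:GHV}, $|I_\bk(\mu^c,\chi)|\leq C\,2^{-\kappa'\max k_v}$ for every $\kappa'<\kappa$.
\end{prop}

\begin{proof}
The exponent $N_1$ will depend only on the degrees in (b). It therefore suffices to show that every sequence $(\bk_j,\chi_j)$ has a subsequence along which the bounds hold.

\emph{Step 1: levels.} Pass to a subsequence along which every $k_v$, and every difference $k_u-k_v$, is constant or tends to $\pm\infty$. After a further extraction there are scales $r^0\equiv1,r^1,\dots,r^m$ with
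\[
d_j^\ell=\log(r_j^\ell/r_j^{\ell-1})\to\infty\qquad(1\leq\ell\leq m),
\]
and every $v\in Y$ has a \emph{level} $\ell(v)$ such that $2^{k_v}/r_j^{\ell(v)}$ is constant. All levels $\ell\geq1$ are occupied. Put $D_j=\log r_j^m=\sum_\ell d_j^\ell$, so that $e^{D_j}$ is comparable to $2^{\max k_v}$.

We undo the integrations in the $F_i$, which we may take to be single monomials, and in $A$. Their points get level $0$. The points of the $F_i$ count as vertices from now on; the points $y_i$ of $A$ do not.

Rescale each vertex by the scale of its level, and multiply the amplitude by $(r_j^{\ell(v)})^{\dim\Phi_v}$ for each $v$. Call the results $\mu_j$ and $\mu_j^c$. The Jacobian at $v\in Y$ is $(r_j^{\ell(v)})^n$, and $\dim\Phi_v\geq n$. The rescaled test functions are bounded in $C_c^\infty$ of the corresponding sets $\Omega$; in case (S) this uses the restriction to $\Gamma$. So it is enough to prove that
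\[
\la D_j\ra^{-N_1}\mu_j\qquad\text{and}\qquad\la D_j\ra^N\mu_j^c
\]
are bounded sequences near each configuration in the compact set where the test functions are supported. Fix such a configuration.

\emph{Step 2: expansion in graphs.} Call a \emph{cluster} a maximal set of vertices with the same level, the same sheet and the same position in this configuration. For each cluster choose a ball $O$ and states $\omega_j$ as in Lemma~\ref{lem:local}.

Consider two clusters on the same sheet, with scales $r_j\geq r_j'$. For large $j$ the sets $r_jO$ and $r_j'O'$ are at distance at least $\delta r_j$, where $\delta>0$ is independent of the small radii of the balls. If two of their points are causally related, the values of $\tau$ there differ by at least $\delta r_j/C$, by \eqref{eq:length}. For small balls this exceeds the sum of the oscillations of $\tau$ on the two sets. Ordering the clusters by the value of $\tau$ at their centers is thus compatible with causality. By (d), each time-ordered product factors into the time-ordered products of its clusters.

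Expand each cluster by (e) relative to its state $\omega_j$. Then change to the normal ordering of $\omega_K$ or $\oin$, which produces contractions with $K-\omega_{j,F}$. Finally apply Wick's theorem to the product. A contraction between clusters on the same sheet is a two-point function with its arguments in causal order, and so equals $K$. On $M_-$ all factors are complex conjugated. Contractions between the sheets are $\omega_2=K_{-+}$.

Since dimensions are additive, $\mu_j$ becomes a finite sum of products of factors of the following kinds.
\begin{enumerate}
\item[(1)] For each cluster, a coefficient $\Upsilon_j$ from Lemma~\ref{lem:local}, conjugated on $M_-$. In case (S), also the kernel $a$.
\item[(2)] Lines $w_j$, conjugated on $M_-$, joining two vertices of one cluster or a vertex to itself.
\item[(3)] Lines $K_j$ joining vertices of different clusters.
\item[(4)] In case (S), lines joining a vertex $v$ to a point $y_i$.
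\end{enumerate}
The lines may carry covariant derivatives of the rescaled metrics. These affect neither boundedness nor the wave front bounds.

\emph{Step 3: the products are bounded.} Let $\sigma$ be the total frequency of the vertices, with no contribution from the $y_i$. Over our configuration, the factors (1) have $\sigma=0$ on their wave front sets, after division by powers of $\la D_j\ra$. They depend on disjoint sets of variables, so the same holds for their product.

We claim that every line has wave front set in $\{\sigma>0\}$, even after multiplication by any power of $\la d_j\ra$, where $d_j$ is the logarithmic distance between the scales of its ends. For (3) this is Proposition~\ref{prop:uniform}. For (2) it is Lemma~\ref{lem:local}(ii). On $M_-$, conjugation reverses the covectors and $W$ is reversed as well. A line from a vertex to itself is a restriction to the diagonal, which (W1) permits because $\sigma=0$ on the conormal bundle.

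For (4), the point $y_i$ is later than $x_v$. By Proposition~\ref{prop:blocks}, the contraction then equals $K(x_v,y_i)$ \emph{whichever sheet $y_i$ is placed on}. The field $W$ at $y_i$ has opposite signs on the two sheets. Proposition~\ref{prop:uniform} thus gives both inequalities $\xi_v(W)\pm\eta_i(V_T)>0$, and hence $\xi_v(W)>0$. The claim is proved.

The set $\{\sigma>0\}$ is a convex cone which does not contain $0$. By (W1), the product of all lines is bounded with wave front set in this cone, and it can be multiplied with the factors (1). Each term is therefore a bounded sequence times
\begin{equation}\label{eq:term}
\la D_j\ra^{N_1}\prod_{\text{lines}}\la d_j\ra^{-N},
\end{equation}
with $N$ arbitrary. This proves the first estimate.

\emph{Step 4: connectedness.} Solving \eqref{eq:connected} expresses $\mu^c(Y)$ as a linear combination of tensor products of one $\mu$ and several $\mu_0$, over partitions of $Y$. Expand each of them as in Step~2, using for a subset of a cluster the states $\omega_j$ of that cluster. Then $\mu_j^c$ is a polynomial in the lines, whose coefficients are tensor products of factors of type (1). Step~3 applies to each of its terms.

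Regard the factors as formal variables, and fix $1\leq\ell\leq m$. For $Y'\subset Y$, write $Y'_<$ and $Y'_\geq$ for the vertices of level $<\ell$ and $\geq\ell$. Set to zero every line which joins a level $<\ell$ to a level $\geq\ell$. Then
\[
\mu(Y')=\mu(Y'_<)\,\mu_0(Y'_\geq),\qquad\mu_0(Y')=\mu_0(Y'_<)\,\mu_0(Y'_\geq).
\]
The recursion \eqref{eq:connected} is now solved by taking $\mu^c(Y')=0$ whenever $Y'_\geq\neq\emptyset$, and its solution is unique. In particular $\mu^c(Y)$ becomes zero.

So for every $\ell$, each surviving term of $\mu_j^c$ contains a line across the gap between the levels $\ell-1$ and $\ell$. The distances $d_j$ of its lines therefore add up to at least $D_j$, and \eqref{eq:term} is $O(\la D_j\ra^{N_1-N})$. This is the second estimate. Under the hypotheses of Proposition~\ref{prop:GHV}, the product in \eqref{eq:term} may be replaced by $e^{-\kappa''D_j}$ with $\kappa'<\kappa''<\kappa$, which gives the third.
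\end{proof}

\subsection{Removal of the cutoff}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
By \eqref{eq:connected}, each coefficient of the quotient in \eqref{eq:GML} is a finite linear combination of sums $\sum_\bk I_\bk(\mu^c,\chi_R)$, with amplitudes of type (G). The terms with $2^{\max k_v}\leq cR$ are equal to $I_\bk(\mu^c,1)$. By Proposition~\ref{prop:IR}, the sum converges to $\sum_\bk I_\bk(\mu^c,1)$ at the stated rates. This limit does not involve the cutoff. It is a distribution in the test tensors by the Banach--Steinhaus theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
We first move the dependence on $R$ into the past. The expressions \eqref{eq:bog} are generated by $\cS_\chi(F)=\cS(\chi)^{-1}\cS(\chi+F)$. Let the compact set $\cC$ contain the supports of all functionals occurring in $B$. By Theorem~\ref{thm:free} we may take $T$ so negative that $\cC\subset\{\tau>T\}$.

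By \eqref{eq:cone} there is a real $\zeta\in S^0$, equal to $1$ near $J^-(\cC)$ and supported in $\{t\leq\Lambda-\frac14\la\bx\ra\}$; a function of $(t-\Lambda)/\la\bx\ra$ will do. By \eqref{eq:causal}, $\cS_{\chi_R}(F)=\cS_{\zeta\chi_R}(F)$ when $\supp F\subset\cC$. Using a partition of unity in $\tau$, write $\zeta=\zeta_1+\zeta_2+\zeta_3$, with supports in
\[
\{\tau\geq T-3\},\qquad\{T-5\leq\tau\leq T-2\},\qquad\{\tau\leq T-4\},
\]
respectively. The first two functions have compact support, so $\chi_R=1$ on their supports for large $R$. The functions $\chi_R'=\chi_R(\zeta_2+\zeta_3)$ are bounded in $S^0$ and supported in a set $\Gamma$ as in (S). Another use of \eqref{eq:causal} gives
\[
\cS(\zeta\chi_R+F)=\cS(\zeta_1+\zeta_2+F)\,\cS(\zeta_2)^{-1}\cS(\chi_R').
\]
Together with unitarity this yields
\begin{equation}\label{eq:reduce}
B_{\chi_R}=\cS(\chi_R')^*\,A\,\cS(\chi_R'),\qquad A=\cS(\zeta_2)\,B_{\zeta_1+\zeta_2}\,\cS(\zeta_2)^{-1}.
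\end{equation}
The element $A\in\cW[[\lambda]]$ is independent of the cutoff. By the time slice property, each of its coefficients is a finite sum of elements of the kind allowed in (S).

Since $\oin(\cS(\chi_R')^*\cS(\chi_R'))=1$, we may divide $\oin(B_{\chi_R})$ by this series. Its coefficients are then finite linear combinations of sums $\sum_\bk I_\bk(\mu^c,\chi_R')$, with amplitudes of type (S). Proposition~\ref{prop:IR} gives the convergence, the rate and the independence of the cutoff, exactly as before. The limit is normalized and Hermitian, and it vanishes on the relations defining the algebra.

It remains to prove positivity. Choose $\chi_R$ supported in $|x|\leq2R$, and write $A\,\cS(\chi_R')=\sum_p\lambda^p\Psi_p$. By \eqref{eq:reduce},
\[
\oin(B_{\chi_R}^*B_{\chi_R})=\sum_pc_p(R)\lambda^p,\qquad c_p(R)=\sum_{p'+p''=p}\oin(\Psi_{p'}^*\Psi_{p''}).
\]
Each $\oin(\Psi_{p'}^*\Psi_{p''})$ is a finite linear combination of sums $\sum_\bk I_\bk(\mu,\chi_R')$ of type (S), in which $\max k_v\leq C\log R$. By the first estimate of Proposition~\ref{prop:IR}, it is bounded by a power of $\log R$.

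Let $c_p$ be the limit of $c_p(R)$, and suppose that $P$ is the first index with $c_P\neq0$. Apply the positivity of $\oin$ to $\sum_{p\leq P}\lambda^p\Psi_p$, with $\lambda$ now a real number in $[-1,1]$. For some $N_2$ we get
\[
0\leq\sum_{p\leq P}c_p(R)\lambda^p+C|\lambda|^{P+1}(\log R)^{N_2}.
\]
Take $\lambda=\pm(\log R)^{-N_2-1}$ and divide by $|\lambda|^P$. For $p<P$ the coefficient $c_p(R)$ decays faster than any power of $\log R$. Letting $R\to\infty$ therefore gives $(\pm1)^Pc_P\geq0$ for both signs. Hence $P$ is even and $c_P>0$.
\end{proof}

\end{document}
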